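# The overlap gap for modularity, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Gamarnik, van der Hofstad, Litvak, Prałat, Skerman and Tousinejad proved that modularity has the overlap gap property in the stochastic block model with $k\ge3$ blocks. We give a short, self-contained proof. In suitable units, moving a vertex to a wrong block costs $n$, and each earlier move lowers this cost by at most $2(k-1)$. Summing an arithmetic progression gives the sharp bound on the score at a given distance from the planted partition, and hence the gap. The only outside tool is Bernstein's inequality.

## 1. Statements and background

Fix reals $a>b>0$ and an integer $k\ge2$. The *planted partition* $\mathcal P=(P_1,\dots,P_k)$ splits $V=[n]$ into blocks of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, numbered so that $|P_1|=\lfloor n/k\rfloor$. In the random graph $G$, pairs of vertices are joined independently, with probability $p=\omega a/n\le 1$ inside a block and $q=\omega b/n$ between blocks. The parameter $\omega$ may be constant or may depend on $n$.

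For $S,T\subseteq V$, let $e(S,T)$ be the number of ordered pairs $(u,v)\in S\times T$ such that $uv$ is an edge. The *modularity score* [2] of a partition $\mathcal A$ is
$$
Q(\mathcal A)=\sum_{A\in\mathcal A}M(A,A),\qquad\text{where}\quad M(S,T)=\frac{e(S,T)}{e(V,V)}-\frac{e(S,V)\,e(T,V)}{e(V,V)^2}.
$$
A *$k$-partition* $\mathcal A=(A_1,\dots,A_k)$ may have empty parts. Its distance from $\mathcal P$ is the fraction of misplaced vertices under the best labelling of its parts:
$$
d(\mathcal A)=1-\frac1n\max_{\sigma\in S_k}\sum_{j=1}^k|A_{\sigma(j)}\cap P_j|.
$$
Put
$$
\kappa=\frac{a-b}{a+(k-1)b},\qquad h(d)=1-\frac1k-2d+2(k-1)d^2,\qquad d_0=\frac1{2(k-1)}.
$$
The parabola $h$ has its minimum at $d_0$, and $h(1/k)=1-1/k-2/k^2$. If $k\ge3$, then $d_0<1/k$.

**Theorem 1 (overlap gap).** *Let $k\ge3$, $d_0<\nu<1/k$ and $0<\mu<\kappa\,(h(1/k)-h(\nu))$. There is a constant $c=c(a,b,k,\nu,\mu)$ such that, if $\omega>c$, the following holds with probability at least $1-e^{-n}$. Every $k$-partition $\mathcal A$ with*
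$$
Q(\mathcal A)\ \ge\ \kappa\Big(1-\frac1k-\frac2{k^2}\Big)-\mu \tag{1}
$$
*has $d(\mathcal A)<2d_0-\nu$ or $d(\mathcal A)>\nu$. Each alternative occurs for some partition that satisfies (1) and has exactly $k$ nonempty parts.*

**Theorem 2 (best score at a given distance).** *Let $k\ge2$, and let $H(d)$ be the maximum of $Q(\mathcal A)$ over $k$-partitions with $|d(\mathcal A)-d|\le n^{-1/2}$. There is a constant $C=C(a,b,k)$ such that, if $\omega>C$, then with probability at least $1-e^{-n}$,*
$$
|H(d)-\kappa h(d)|\le C/\sqrt\omega\qquad\text{for all } d\in[0,1/k].
$$

### Previous results

Bickel and Chen [3] showed that the modularity maximiser is at distance $o(1)$ from $\mathcal P$ when $\omega\to\infty$. McDiarmid and Skerman [4], sharpening bounds of Koshelev [5], gave a direct proof that the maximum score is then $\kappa h(0)+o(1)$.

The overlap gap, the function $h$ and the extremal partitions used below are due to Bhamidi et al. [1]. Their main theorem, [1, Theorem 2.2], has the alternatives $d(\mathcal A)\le d_0$ or $d(\mathcal A)\ge\nu$, for some $\mu=\mu(\nu)$, with probability $1-\varepsilon$ for large $n$. It follows from Theorem 1 by taking $\mu=\frac\kappa2(h(1/k)-h(\nu))$, since $2d_0-\nu<d_0$. Their main technical result, [1, Theorem 2.6], is Theorem 2 with $\varepsilon$ in place of both $C/\sqrt\omega$ and $e^{-n}$.

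The only earlier proof I know is the one in [1] (Sections 3–5 and Appendices C–E of the arXiv version). It has three stages.

1. It encodes a partition by a $k\times k$ overlap matrix and computes the modularity of an auxiliary weighted graph in terms of that matrix.
2. It transfers the result to $G$ using three results from [4]: concentration for partitions without small parts, a lemma on amalgamating small parts, and a robustness lemma.
3. It maximises a convex quadratic function over a polytope of overlap matrices, by eliminating variables and examining the boundary cases.

### What is new

The contribution is the proof in Section 2. Lemma 3 replaces the overlap matrices and the quadratic programme by a sum over single-vertex moves. Lemma 4 replaces the three results imported from [4] by one standard union bound. Its error term is additive, so small parts need no separate treatment. The case $k\nmid n$ needs none either. The explicit error bound and the exponentially small failure probability come from the same argument.

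Section 3, which is not needed for Theorems 1 and 2, extends the gap to partitions with any number of parts when $k\ge4$.

## 2. The proof

Constants in $O(\cdot)$ depend only on $a,b,k$. Write $\eta=\omega^{-1/2}$. Since $p\le1$, we have $n\ge a\omega$. So $n$ is large whenever $\omega$ is, and $n^{-1/2}=O(\eta)$.

Give each ordered pair of vertices, including those with $u=v$, the weight
$$
w(u,v)=\begin{cases}k-1&\text{if $u$ and $v$ lie in the same block,}\\ -1&\text{otherwise.}\end{cases}
$$
Set
$$
w(S,T)=\sum_{u\in S,\,v\in T}w(u,v),\qquad W(\mathcal A)=\sum_{A\in\mathcal A}w(A,A).
$$
We first bound $W$, and then show that $Q$ is uniformly close to $\kappa W/n^2$.

For an integer $0\le s\le|P_1|$, let $\mathcal D_s$ be obtained from $\mathcal P$ by moving $s$ vertices from $P_1$ to $P_2$. Then $d(\mathcal D_s)=s/n$. Indeed, the natural labelling misplaces $s$ vertices. Any other labelling misplaces a whole block $P_j$ with $j\ge2$, and $|P_j|\ge|P_1|\ge s$.

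**Lemma 3.** *Every $k$-partition satisfies $W(\mathcal A)\le n^2h(d(\mathcal A))+O(n)$. Moreover, $W(\mathcal D_s)=n^2h(s/n)+O(n)$.*

*Proof.* Label the parts of $\mathcal A$ so that exactly $s=n\,d(\mathcal A)$ vertices are misplaced. Start from $\mathcal P$, for which
$$
W(\mathcal P)=(k-1)\sum_j|P_j|^2=(1-1/k)n^2+O(n),
$$
and move these $s$ vertices to their final parts one at a time.

When $v\in P_j$ moves from the current $j$th part $B_j$ to the current $i$th part $B_i$, the value of $W$ falls by twice the *cost*
$$
w(v,B_j\setminus\{v\})-w(v,B_i).
$$
If no vertex had moved yet, the cost would be $(k-1)(|P_j|-1)+|P_i|=n+O(1)$. Each vertex $u$ moved earlier changes each of the two terms by at most $|w(v,u)|\le k-1$. So after $t$ earlier moves the cost is at least $n-2(k-1)t-O(1)$. Summing,
$$
W(\mathcal A)\ \le\ \Big(1-\frac1k\Big)n^2-2\sum_{t=0}^{s-1}\big(n-2(k-1)t\big)+O(n)\ =\ n^2h(s/n)+O(n).
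$$
If all moves go from $P_1$ to $P_2$, each earlier move lowers the first term of the cost by exactly $k-1$ and raises the second by exactly $k-1$. So for $\mathcal D_s$ equality holds up to $O(n)$. ∎

The next proof begins with the standard cut-norm estimate for random graphs, as used for example by Guédon and Vershynin [6]. It uses Bernstein's inequality [7, Chapter 2]: if $X$ is a sum of independent random variables with values in $[0,2]$, then for $x>0$,
$$
\mathbb P(|X-\mathbb EX|\ge x)\le2\exp\Big(-\frac{x^2}{2\operatorname{Var}X+4x/3}\Big).
$$

**Lemma 4.** *If $\omega$ exceeds a suitable constant, then with probability at least $1-e^{-n}$,*
$$
M(S,T)=\kappa\,w(S,T)/n^2+O(\eta)\qquad\text{for all }S,T\subseteq V.
$$

*Proof.* The count $e(S,T)$ is a sum of independent edge indicators with coefficients in $\{0,1,2\}$. Its variance is at most $4p\binom n2\le2a\omega n$. For $\omega\ge1$, it therefore deviates from its mean by $\lambda n\sqrt\omega$ or more with probability at most $2\exp(-\lambda^2n/(4a+2\lambda))$. Choose $\lambda=\lambda(a)$ so that this is at most $2e^{-4n}$. There are $4^n$ pairs $(S,T)$, so with probability at least $1-e^{-n}$ no such deviation occurs. Assume this event.

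Let $\rho=(p+(k-1)q)/k$. Distinct vertices $u,v$ are adjacent with probability exactly $\rho\,(1+\kappa w(u,v))$. Hence
$$
\mathbb E\,e(S,T)=\rho\big(|S||T|+\kappa w(S,T)\big)-p\,|S\cap T|.
$$
The last term is at most $n$ in size, and $\rho n^2=\Theta(\omega n)$. Thus
$$
\frac{e(S,T)}{\rho n^2}=\frac{|S||T|+\kappa w(S,T)}{n^2}+O(\eta).
$$
For $v\in P_j$ we have $w(v,V)=k|P_j|-n=O(1)$. Taking $T=V$ therefore gives
$$
\frac{e(S,V)}{\rho n^2}=\frac{|S|}n+O(\eta),\qquad \frac{e(V,V)}{\rho n^2}=1+O(\eta).
$$
The last ratio is at least $1/2$ for large $\omega$. Substitute these three estimates into the definition of $M(S,T)$. The terms $|S||T|/n^2$ cancel, which proves the lemma. ∎

**Proof of Theorems 1 and 2.** Work on the event of Lemma 4. Summing over the $k$ parts gives
$$
Q(\mathcal A)=\kappa\,W(\mathcal A)/n^2+O(\eta) \tag{2}
$$
for every $k$-partition. By Lemma 3, for all $k$-partitions $\mathcal A$ and all $0\le s\le|P_1|$,
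$$
Q(\mathcal A)\le\kappa h(d(\mathcal A))+O(\eta),\qquad Q(\mathcal D_s)=\kappa h(s/n)+O(\eta). \tag{3}
$$

Theorem 2 follows from (3) with $s=\lfloor dn\rfloor$, because $h$ is Lipschitz on $[0,1]$ and $n^{-1/2}=O(\eta)$.

For Theorem 1, note that $h\le h(\nu)$ on $[2d_0-\nu,\nu]$. By (3), a $k$-partition at such a distance scores at most $\kappa h(\nu)+O(\eta)$. For large $\omega$ this is less than $\kappa h(1/k)-\mu$, so (1) fails.

Finally, $\mathcal D_0$ and $\mathcal D_{|P_1|-1}$ each have $k$ nonempty parts. Their distances are $0$ and $1/k-O(1/n)$, and by (3) both score at least $\kappa h(1/k)-O(\eta)$. For large $\omega$ they satisfy (1) and realise the two alternatives. ∎

## 3. Complements

### 3.1 The constants

The range of $\mu$ in Theorem 1 is sharp up to its endpoint. If $\mu>\kappa(h(1/k)-h(\nu))$ and $\omega$ is large, then by (3) the partition $\mathcal D_s$ satisfies (1) for $s/n$ slightly below $\nu$.

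In [1, Theorem 2.2] the lower bound on $\omega$ is written $c(\varepsilon)$ and is chosen after $a,b,k,\nu$. Ours does not depend on $\varepsilon$. The dependence on $\nu$ cannot be removed from either statement.

To see this, fix $\omega$ and let $n\to\infty$. For some constant $\gamma\in(0,1/k-d_0)$, the block $P_1$ contains at least $\gamma n$ isolated vertices with high probability. By Chebyshev's inequality, the score of the single partition $\mathcal D_{|P_1|}$ tends to $\kappa h(1/k)$ in probability. Returning $\lfloor\gamma n\rfloor$ of these isolated vertices to the first part keeps the score and gives distance $1/k-\gamma+o(1)$. So for this $\omega$ the gap fails whenever $\nu>1/k-\gamma$ and $\mu>0$.

### 3.2 Any number of parts

Theorem 2.2 of [1] concerns $k$-partitions, while modularity is usually maximised over all partitions. Extend $d(\mathcal A)$ to all partitions by maximising over matchings of the $k$ blocks to distinct, possibly empty, parts.

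**Theorem 5.** *Let $k\ge4$ and $\frac2{k(k-1)}<\nu_1<\nu_2<\frac1k$. There are $\mu>0$ and $c$ such that, if $\omega>c$, the following holds with probability at least $1-e^{-n}$. No partition satisfying (1), with any number of parts, has distance in $[\nu_1,\nu_2]$. Partitions satisfying (1) exist on both sides of this interval.*

For $k\ge5$ one may take $\nu_1=d_0$. So in that range [1, Theorem 2.2] holds with no restriction on the number of parts.

*Proof.* Work on the event of Lemma 4. We first show that (2) holds for every partition, by merging parts at random as in Dinh and Thai [8]. The function $D=M-\kappa w/n^2$ is symmetric, and additive over disjoint unions in each argument. Give the parts of $\mathcal A$ independent uniform signs. Let $S$ be the union of the positive parts and $T=V\setminus S$. Terms involving two different parts have mean zero, so
$$
\sum_{A\in\mathcal A}D(A,A)=\mathbb E\big[D(S,S)+D(T,T)-2D(S,T)\big]=O(\eta).
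$$
This is (2).

Let $X$ count the ordered pairs of vertices in the same block but in different parts. Let $Y$ count those in different blocks but in the same part. Then
$$
L:=W(\mathcal P)-W(\mathcal A)=(k-1)X+Y. \tag{4}
$$
Put $N=n/k$ and $d=d(\mathcal A)$. For each $j$, choose a part $B_j$ containing the most vertices of $P_j$. Set $r_j=|P_j\setminus B_j|$ and $R=\sum_jr_j$. Each vertex of $P_j$ is separated from at least $r_j$ others in $P_j$, so $X\ge NR-n$.

* Suppose the $B_j$ are distinct. Matching $P_j$ to $B_j$ shows that $R\ge dn$, so $L\ge(k-1)Ndn-O(n)$.
* Suppose $B_i=B_j$ with $i\ne j$. Then $Y\ge2(|P_i|-r_i)(|P_j|-r_j)\ge2N^2-2NR-O(n)$, so $L\ge2N^2+(k-3)NR-O(n)$. Any matching gives this common part to at most one of $P_i,P_j$, so $dn\ge N-1-R$.

In both cases,
$$
\frac L{n^2}\ \ge\ \min\Big\{\frac{k-1}k\,d,\ \ \frac2{k^2}+\frac{k-3}k\Big(\frac1k-d\Big)\Big\}-O(1/n).
$$
For $d\in[\nu_1,\nu_2]$ the minimum is at least $2/k^2+\delta$, for a constant $\delta>0$. By (2), such a partition scores at most $\kappa h(1/k)-\kappa\delta+O(\eta)$. Take $\mu=\kappa\delta/2$ and $\omega$ large. As before, $\mathcal D_0$ and $\mathcal D_{|P_1|-1}$ satisfy (1) and lie on the two sides of the interval. ∎

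**The case $k=3$.** Here the restriction to $k$ parts in Theorem 1 is necessary. Turn any $s<|P_1|$ vertices of $P_1$ into singleton parts. The distance is $s/n$, and (4) gives $L\le2|P_1|^2\le2n^2/9$. So for every $\mu>0$ and large $\omega$, all these partitions satisfy (1), and there is no gap in $(0,1/3)$ at this threshold.

**Thresholds relative to the optimum.** Identity (4) and the extension of (2) hold for every $k\ge2$. Since $L\ge0$, the maximum score over all partitions is $Q^\star=\kappa h(0)+O(\eta)$. Every comparison with (1) in the proofs of Theorems 1 and 5 has constant slack. Both theorems therefore also hold with (1) replaced by $Q(\mathcal A)\ge Q^\star-2\kappa/k^2-\mu$, which is the form of threshold used in [1, Definition 2.1].

## References

[1] S. Bhamidi, D. Gamarnik, R. van der Hofstad, N. Litvak, P. Prałat, F. Skerman and Y. Tousinejad, *The stochastic block model has the overlap graph property for modularity*, ICALP 2026, LIPIcs 374, Article 28. Full version: arXiv:2605.10911.

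[2] M. E. J. Newman and M. Girvan, *Finding and evaluating community structure in networks*, Phys. Rev. E 69 (2004), 026113.

[3] P. J. Bickel and A. Chen, *A nonparametric view of network models and Newman–Girvan and other modularities*, Proc. Natl. Acad. Sci. USA 106 (2009), 21068–21073. See also P. J. Bickel, A. Chen, Y. Zhao, E. Levina and J. Zhu, *Correction to the proof of consistency of community detection*, Ann. Statist. 43 (2015).

[4] C. McDiarmid and F. Skerman, *Modularity and partially observed graphs*, arXiv:2112.13190.

[5] M. Koshelev, *Modularity in planted partition model* (2023), arXiv:2609.07896.

[6] O. Guédon and R. Vershynin, *Community detection in sparse networks via Grothendieck's inequality*, Probab. Theory Related Fields 165 (2016), 1025–1049. arXiv:1411.4686.

[7] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.

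[8] T. N. Dinh and M. T. Thai, *Finding community structure with performance guarantees in scale-free networks*, Proc. IEEE PASSAT/SocialCom, 2011.
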